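\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\dist}{\operatorname{dist}}

\title{Short Proofs for Dual Fault-Tolerant Reachability Preservers\\ and Closest Fair Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first main theorem of Chatterjee's thesis (arXiv:2605.20897), due to Chakraborty, Chatterjee and Choudhary, says that reachability between a set $\cP$ of pairs in an $n$-vertex directed graph can be preserved under two failures by $O(n^{4/3}|\cP|^{1/3})$ edges, found in polynomial time. We prove it by double counting, using no outside result except Menger's theorem. The proof shows that no special construction is needed: every edge-minimal preserver has at most $11\,n^{4/3}|\cP|^{1/3}$ edges.

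The second part of the thesis rests on three approximation theorems for closest fair clustering, with ratios from $17$ to $O(d^{3.81})$ for $d$ colors. We derive all three from one knapsack recurrence and two short lemmas. The resulting ratio is $2$ for any number of colors and any proportions, which answers an open question of the thesis.
\end{abstract}

\section{Introduction}

A sparse copy of a network is useful only if it still connects the right endpoints after a few links break. A clustering of a population may be acceptable only if each cluster represents every group in the right proportion. Chatterjee's thesis~\cite{Cha26} studies these two requirements, robustness and fairness. In both cases its algorithms proceed in several stages, each with its own analysis. We show that in both cases a one-step algorithm and a counting argument suffice.

\subsection{Our Contribution}

\subsubsection*{Reachability Preservers}

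\begin{definition}[FTRS]
Let $G=(V,E)$ be a directed graph and let $\cP\subseteq V\times V$. A spanning subgraph $H$ is a \emph{$2$-fault-tolerant reachability subgraph}, or $2$-FTRS$(G,\cP)$, if for all $(s,t)\in\cP$ and all $F\subseteq E$ with $|F|\le2$, the graph $H-F$ has an $s$--$t$ path whenever $G-F$ does. It is \emph{minimal} if deleting any one of its edges destroys this property.
\end{definition}

Our main result is a short proof of Theorem~1 of~\cite{Cha26}, which first appeared in~\cite{CCC22}. We prove it in the following stronger form.

\begin{theorem}[Upper bound on $2$-FTRS]\label{thm:ftrs}
Let $G=(V,E)$ be a directed graph with $n$ vertices and let $\cP\subseteq V\times V$. Every minimal $2$-FTRS$(G,\cP)$ has at most $11\,n^{4/3}|\cP|^{1/3}$ edges, and one can be found in deterministic polynomial time.
\end{theorem}

The earlier proof, the only one we know for this bound, combines five ingredients:
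\begin{enumerate}
\item the single-source preservers of Baswana, Choudhary and Roditty~\cite{BCR16};
\item a single-pair preserver built from ``essential coupling paths'';
\item a fractional hitting set;
\item a second sparsification through high-frequency vertices;
\item Bodwin's reduction to preservers with slack~\cite{Bod22}.
\end{enumerate}
We drop the last four. From the first we need one degree bound, which we prove directly.

\subsubsection*{Fair Clustering}

Let each of the $n$ elements of $V$ have one of $d$ colors, all of which occur, and let $c_j(S)$ count the elements of color $j$ in $S\subseteq V$. A nonempty set $S$ is \emph{fair} if the vector $(c_j(S))_j$ is proportional to $(c_j(V))_j$. A \emph{clustering} is a partition of $V$, and it is fair if all its clusters are. The distance $\dist(\cC,\cF)$ is the number of unordered pairs that share a cluster in exactly one of the clusterings $\cC$ and $\cF$. A fair clustering $\cF$ is \emph{$\alpha$-close} to $\cC$ if $\dist(\cC,\cF)\le\alpha\dist(\cC,\cF^*)$ for every fair clustering $\cF^*$.

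Theorems~4, 6 and~7 of~\cite{Cha26} give polynomial-time algorithms with the following guarantees: $\alpha=17$ for two colors in ratio $p:1$; $\alpha=O(d^{1.6}\log^{2.81}d)$ for equal color classes, improving to $O(d^{1.6})$ when $d$ is a power of two; and $\alpha=O(d^{3.81})$ in general. Question~7.1 there asks for a constant independent of $d$. The next theorem implies all three results and answers the question.

\begin{theorem}[Closest fair clustering]\label{thm:fair}
For any number of colors and any proportions, a $2$-close fair clustering to a given clustering $\cC$ can be computed with $O(n^3)$ arithmetic operations.
\end{theorem}

Theorems~2 and~3 of~\cite{Cha26} are triangle-inequality reductions. They turn an $\alpha$-close algorithm into an $(\alpha+2)$-approximation for fair consensus clustering, and into an $(\alpha+\rho+\alpha\rho)$-approximation for weighted fair correlation clustering under probability constraints. Here $\rho$ is the ratio available without fairness. Taking $\alpha=2$ gives the following.

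\begin{corollary}
For any number of colors and any proportions, these two problems have polynomial-time approximation algorithms with ratios $4$ and $3\rho+2$, respectively.
\end{corollary}

Our algorithms are polynomial, as the theorems of the thesis require, but we have not optimized them. In particular, the earlier clustering algorithms run in near-linear time and ours does not. We do not revisit the hardness and streaming theorems of the thesis.

\subsection{Related Works}

\subsubsection*{Related Works of Reachability Preservers}

Abboud and Bodwin~\cite{AB18} bounded preservers without failures by taking a minimal one and assigning each edge to a pair that needs it. We start in the same way. Chakraborty and Choudhary~\cite{CC20} treated one failure using two maximally disjoint paths per pair, which is our Lemma~\ref{lem:strands}. For two failures, \cite{CCC22} also proves a lower bound of $\Omega(n\sqrt{|\cP|})$.

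Two further ingredients have known sources. Lemma~\ref{lem:four} is essentially the two-failure case of the in-degree bound of~\cite{BCR16}. Our proof of it applies the ``earliest coupling point'' idea of~\cite{CCC22,Cha26} to the target vertex alone. The split into large and small surviving structures appears, with sampled hub vertices, in the strong-connectivity preservers of~\cite{CC20} and the $k$-failure preservers of~\cite{CCC22}, and branching on the edges of a short path, as in Lemma~\ref{lem:light}, is a standard device. What we add is the count in Lemma~\ref{lem:sum}. It removes the need to choose hubs, and with it the logarithmic loss that the slack reduction was used to repair.

\subsubsection*{Related Works of Fair Clustering}

Fair clustering and its smallest fair sets, called fairlets, are due to Chierichetti, Kumar, Lattanzi and Vassilvitskii~\cite{CKLV17}. Closest fair clustering was introduced for two colors in~\cite{CCD25} and extended to more colors in~\cite{CCDN26}. Both papers repair surpluses and deficits in stages and lose a factor at each stage. Meil\u{a}~\cite{Mei12} compared pair-counting distances with distances defined by matching clusters, and Lemma~\ref{lem:compare} is a comparison of this kind. For a different objective, pairwise fair $k$-median, Vakilian~\cite{Vak26} also describes a fair cluster by one integer and minimizes a surrogate cost by dynamic programming.

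\subsection{Technical Overview}

\paragraph{Reachability preservers.}
In a minimal preserver with $m$ edges, each edge $e$ is indispensable for some pair after some two failures. Let $R_e$ consist of the vertices on the paths that survive for that pair. A vertex belongs to at most $8n$ of these sets, so half of them have size at most $L=16n^2/m$. A single pair accounts for at most $2L^2$ such small sets. Hence $m\le 4|\cP|L^2$, which rearranges to the theorem.

\paragraph{Fair clustering.}
The distance between two clusterings is determined by the squared sizes of their clusters and of the intersections of their clusters. We keep only one intersection for each input cluster. The resulting upper bound depends on one integer per input cluster and can be minimized exactly. Each discarded intersection is charged to the disagreeing pairs between it and an intersection at least as large, so at most a factor of $2$ is lost.

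\subsection{Organization}

Section~\ref{sec:ftrs} proves Theorem~\ref{thm:ftrs} and Section~\ref{sec:fair} proves Theorem~\ref{thm:fair}. The two sections are independent. Section~\ref{sec:open} lists two open problems.

\section{Reachability Preservers}\label{sec:ftrs}

In this section we prove Theorem~\ref{thm:ftrs}. We first establish two facts about a single pair, and then count over all pairs.

Paths are simple and directed. We write $P[a,b]$ for the subpath of $P$ from $a$ to $b$, and $\circ$ for concatenation. A concatenation may be only a walk, but every $s$--$t$ walk contains an $s$--$t$ path.

\subsection{Critical Edges for a Single Pair}

Suppose that $s\ne t$ and that $t$ is reachable from $s$ in a directed graph $H$. A \emph{cut-edge} is an edge that lies on every $s$--$t$ path.

\begin{lemma}\label{lem:strands}
There are two $s$--$t$ paths in $H$, possibly equal, whose only common edges are cut-edges. We call them \emph{strands}.
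\end{lemma}

\begin{proof}
Add a parallel copy of each cut-edge. Now no single edge separates $s$ from $t$, so by Menger's theorem there are two edge-disjoint $s$--$t$ paths. Identify each copy with its original.
\end{proof}

\begin{definition}
An edge $e$ of $H$ is \emph{$(s,t)$-critical}, with \emph{witness} $F$, if $F$ is a set of at most two edges, $H-F$ has an $s$--$t$ path, and every such path contains $e$.
\end{definition}

\begin{lemma}\label{lem:four}
At most four $(s,t)$-critical edges enter $t$, and at most four leave $s$.
\end{lemma}

\begin{proof}
By reversing all edges, it suffices to prove the first statement. Let $P_1,P_2$ be strands. They contain at most two edges entering $t$.

Let $e$ be any other critical edge entering $t$. Take a witness $F$ and an $s$--$t$ path $Q$ in $H-F$, which must end with $e$. The strands avoid $e$, so $F$ meets both. Since $F$ contains no cut-edge, it consists of one edge on $P_1$ only and one edge on $P_2$ only. Let $u$ be the last vertex of $Q$ before $t$ that lies on a strand, and assign $e$ to a strand $P_i$ through $u$. Then:
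\begin{enumerate}
\item[(a)] $Q[u,t]$ contains no strand edge, by the choice of $u$ and $e$.
\item[(b)] $P_i[s,u]$ avoids $F$. Otherwise $P_i[u,t]$ would avoid $F$, and $Q[s,u]\circ P_i[u,t]$ would be an $s$--$t$ walk in $H-F$ avoiding $e$.
\end{enumerate}
Suppose that a second edge $e'$, with corresponding $F'$ and $u'$, is assigned to the same strand $P_i$. By symmetry, assume that $u$ comes no later than $u'$ on $P_i$. The walk $P_i[s,u]\circ Q[u,t]$ avoids $F'$: its first part does so by~(b) for $e'$, and its second part by~(a). It also avoids $e'$, since it enters $t$ only through $e$. This contradicts the choice of $F'$. So each strand is assigned at most one edge, and the total is at most four.
\end{proof}

\subsection{Dual Fault-Tolerant Pairwise Reachability Preserver}

\paragraph{Procedure.}
Start with $H=G$ and scan the edges once. Delete the current edge if what remains is a $2$-FTRS$(G,\cP)$.

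\paragraph{Correctness.}
The output is a $2$-FTRS by construction. It is minimal, because an edge that cannot be deleted at its turn cannot be deleted from a smaller graph either. Each test takes $O(|\cP||E|^2)$ graph searches, so the running time is polynomial.

\paragraph{Size of the subgraph $H$.}
Let $H$ be any minimal $2$-FTRS$(G,\cP)$, with $m\ge1$ edges. For each edge $e$ of $H$, minimality gives a pair $(s,t)\in\cP$ and a set $F_e$ of at most two edges such that $s$ reaches $t$ in $G-F_e$, and hence in $H-F_e$, but not in $H-F_e-e$. We may take $F_e\subseteq E(H)$, so $e$ is $(s,t)$-critical in $H$ with witness $F_e$. Fix one such choice for each $e$, say that $(s,t)$ \emph{owns} $e$, and put
\[
R_e=\{v\in V: v\text{ lies on some $s$--$t$ path in }H-F_e\}.
\]

\begin{lemma}\label{lem:sum}
$\sum_{e\in E(H)}|R_e|\le 8n^2$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. Suppose that $v\in R_e$, where $e=(x,y)$ is owned by $(s,t)$. Take an $s$--$t$ path $Q$ through $v$ in $H-F_e$. It contains $e$.

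If $e$ lies on $Q[v,t]$, then $e$ is $(v,y)$-critical with witness $F_e$. Indeed, $Q[v,y]$ survives in $H-F_e$, and replacing it by a $v$--$y$ path of $H-F_e-e$ would give an $s$--$t$ walk in $H-F_e-e$. Symmetrically, if $e$ lies on $Q[s,v]$, then $e$ is $(x,v)$-critical.

By Lemma~\ref{lem:four}, the first case occurs for at most four edges per head $y$, and the second for at most four edges per tail $x$. So $v$ belongs to at most $8n$ of the sets $R_e$.
\end{proof}

\begin{lemma}\label{lem:light}
For every $L>0$, each pair $(s,t)\in\cP$ owns at most $2L^2$ edges $e$ with $|R_e|\le L$.
\end{lemma}

\begin{proof}
Call these edges \emph{light}, and assume there is one, $e_0$. Let $P$ be an $s$--$t$ path in $H-F_{e_0}$. It has at most $L-1$ edges. Form a list consisting of $P$ and, for every edge $f$ of $P$ such that $s$ reaches $t$ in $H-f$, two strands of $H-f$. The list has fewer than $2L$ paths.

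For every light edge $e$, some listed path avoids $F_e$. If $P$ does not, take an edge $f\in F_e$ on $P$. The other edge of $F_e$, if there is one, is not a cut-edge of $H-f$, so one of the two strands of $H-f$ avoids it.

An $s$--$t$ path that avoids $F_e$ contains $e$ and has all its vertices in $R_e$. Thus the light edges are covered by fewer than $2L$ paths, each with fewer than $L$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ftrs}]
The procedure above finds a minimal $2$-FTRS, so it remains to bound $m$. Put $L=16n^2/m$. By Lemma~\ref{lem:sum}, at least $m/2$ edges satisfy $|R_e|\le L$. By Lemma~\ref{lem:light},
\[
\frac m2\le 2L^2|\cP|=\frac{512\,n^4|\cP|}{m^2}.
\]
Hence $m^3\le1024\,n^4|\cP|$, and $m\le 11\,n^{4/3}|\cP|^{1/3}$.
\end{proof}

\begin{remark}
Vertex failures are handled by the usual splitting. Replace each vertex $v$ by an edge $(v^-,v^+)$, each edge $(u,v)$ by $(u^+,v^-)$, and each pair $(s,t)$ by $(s^-,t^+)$. Apply Theorem~\ref{thm:ftrs} to this graph on $2n$ vertices, and keep the edges of $G$ whose images are kept. The result has $O(n^{4/3}|\cP|^{1/3})$ edges and tolerates any two edge or vertex failures.
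\end{remark}

\section{Closest Fair Clustering}\label{sec:fair}

In this section we prove Theorem~\ref{thm:fair}. Let $\cC=\{C_1,\dots,C_r\}$ be the input clustering. Put $K=\gcd_j c_j(V)$, $p_j=c_j(V)/K$ and $q=\sum_jp_j$, so that $n=Kq$. Since $\gcd_j p_j=1$, a set is fair exactly when, for some integer $k\ge1$, it has $kp_j$ elements of each color $j$. Its size is then $kq$.

For any clustering $\cF$, we count the pairs that are together in $\cC$, in $\cF$, and in both. This gives the standard identity
\begin{equation}\label{eq:dist}
2\dist(\cC,\cF)=\sum_i|C_i|^2+\sum_{F\in\cF}|F|^2-2\sum_i\sum_{F\in\cF}|C_i\cap F|^2 .
\end{equation}

\subsection{Details of the Algorithm}

A \emph{plan} is a vector $\bk=(k_1,\dots,k_r)$ of nonnegative integers with $\sum_ik_i\le K$. It asks that $C_i$ be turned into a fair cluster of size $k_iq$. Such a cluster can retain
\[
w_i(k_i)=\sum_j\min\{c_j(C_i),\,k_ip_j\}
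\]
elements of $C_i$, and no more. Define
\[
\Phi(\bk)=\sum_i|C_i|^2+q^2\Big(\sum_ik_i^2+K-\sum_ik_i\Big)-2\sum_iw_i(k_i)^2 .
\]

\paragraph{Description of the algorithm.}
\begin{enumerate}
\item Find a plan $\bk$ that minimizes $\Phi$.
\item For all $i$ and $j$, put $\min\{c_j(C_i),k_ip_j\}$ elements of color $j$ from $C_i$ into a set $F_i$. Then use unplaced elements to fill each $F_i$ up to exactly $k_ip_j$ elements of each color $j$. There are enough of them because $\sum_ik_i\le K$.
\item Exactly $(K-\sum_ik_i)p_j$ elements of each color $j$ remain. Divide them into fair sets of size $q$. Output these sets together with the nonempty $F_i$.
\end{enumerate}

\paragraph{Runtime analysis.}
Up to an additive constant, $\Phi(\bk)$ equals $\sum_i\varphi_i(k_i)$, where $\varphi_i(k)=q^2(k^2-k)-2w_i(k)^2$. So Step~1 is solved by the knapsack recurrence
\[
T(0,b)=0,\qquad T(i,b)=\min_{0\le k\le b}\{\varphi_i(k)+T(i-1,b-k)\}\qquad(0\le b\le K),
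\]
tracing back from $T(r,K)$. As $r,K,d\le n$, the algorithm uses $O(n^3)$ arithmetic operations.

\subsection{Approximation Guarantee}

\begin{lemma}\label{lem:output}
The output $\cF$ is fair, and $2\dist(\cC,\cF)\le\Phi(\bk)$.
\end{lemma}

\begin{proof}
Every cluster is fair by construction. We have $\sum_{F\in\cF}|F|^2=q^2(\sum_ik_i^2+K-\sum_ik_i)$ and $|C_i\cap F_i|\ge w_i(k_i)$. Substitute these into~\eqref{eq:dist} and drop the other intersections.
\end{proof}

\begin{lemma}\label{lem:compare}
For every fair clustering $\cF^*$ there is a plan $\bk^*$ with $\Phi(\bk^*)\le4\dist(\cC,\cF^*)$.
\end{lemma}

\begin{proof}
Call the nonempty sets $C_i\cap F$, for $F\in\cF^*$, \emph{cells}, and list them in nondecreasing order of size. A cell $C_i\cap F$ is \emph{dominant} if no later cell lies in $C_i$ or in $F$. Each cluster of either clustering contains at most one dominant cell. Put $k_i^*=|F|/q$ if $C_i\cap F$ is dominant, and $k_i^*=0$ if $C_i$ contains no dominant cell. Different indices use different clusters $F$, so $\bk^*$ is a plan.

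The unused clusters of $\cF^*$ have total size $q(K-\sum_ik_i^*)$, and each has size at least $q$. Therefore
\[
\sum_{F\in\cF^*}|F|^2\ge q^2\Big(\sum_i(k_i^*)^2+K-\sum_ik_i^*\Big).
\]
Also $w_i(k_i^*)\ge|C_i\cap F|$ when $C_i\cap F$ is dominant. Comparing the definition of $\Phi$ with~\eqref{eq:dist}, we get
\[
\Phi(\bk^*)\le2\dist(\cC,\cF^*)+2\sum_{X\text{ not dominant}}|X|^2,
\]
where $X$ ranges over cells.

For each cell $X$ that is not dominant, choose a later cell $X'$ in the same cluster of $\cC$ or of $\cF^*$. Distinct cells cannot share both clusters. So all $|X||X'|\ge|X|^2$ pairs between $X$ and $X'$ count towards $\dist(\cC,\cF^*)$. No pair is used twice, because it determines $X$ as the earlier of its two cells. The last sum is therefore at most $\dist(\cC,\cF^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Let $\cF^*$ be any fair clustering. By Lemma~\ref{lem:output}, the choice of $\bk$ and Lemma~\ref{lem:compare},
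\[
2\dist(\cC,\cF)\le\Phi(\bk)\le\Phi(\bk^*)\le4\dist(\cC,\cF^*).\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:ftrs} leaves the gap to the lower bound of~\cite{CCC22} as it was.

\begin{question}
Does every minimal $2$-FTRS$(G,\cP)$ have $O(n\sqrt{|\cP|})$ edges?
\end{question}

Closest fair clustering is NP-hard~\cite{CCD25}, but this does not rule out ratios close to $1$.

\begin{question}
Does closest fair clustering have a polynomial-time approximation scheme?
\end{question}

\begin{thebibliography}{CCDN26}

\bibitem[AB18]{AB18}
A.~Abboud and G.~Bodwin.
Reachability preservers: New extremal bounds and approximation algorithms.
\emph{SODA}, 2018. arXiv:1710.11250.

\bibitem[BCR16]{BCR16}
S.~Baswana, K.~Choudhary and L.~Roditty.
Fault tolerant subgraph for single source reachability: Generic and optimal.
\emph{STOC}, 2016.

\bibitem[Bod22]{Bod22}
G.~Bodwin.
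A note on distance-preserving graph sparsification.
\emph{Information Processing Letters}, 2022.

\bibitem[CC20]{CC20}
D.~Chakraborty and K.~Choudhary.
New extremal bounds for reachability and strong-connectivity preservers under failures.
\emph{ICALP}, 2020. arXiv:2004.12890.

\bibitem[CCC22]{CCC22}
D.~Chakraborty, K.~Chatterjee and K.~Choudhary.
Pairwise reachability oracles and preservers under failures.
\emph{ICALP}, 2022. arXiv:2110.11613.

\bibitem[CCD+25]{CCD25}
D.~Chakraborty, K.~Chatterjee, D.~Das, T.~L.~Nguyen and R.~Nobahari.
Towards fair representation: Clustering and consensus.
\emph{COLT}, 2025. arXiv:2506.08673.

\bibitem[CCDN26]{CCDN26}
D.~Chakraborty, K.~Chatterjee, D.~Das and T.~L.~Nguyen.
Generalizing fair clustering to multiple groups: Algorithms and applications.
\emph{AAAI}, 2026. arXiv:2511.11539.

\bibitem[Cha26]{Cha26}
K.~Chatterjee.
\emph{Creating Robust and Fair Graph Structures for Connectivity and Clustering}.
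PhD thesis, National University of Singapore. arXiv:2605.20897, 2026.

\bibitem[CKLV17]{CKLV17}
F.~Chierichetti, R.~Kumar, S.~Lattanzi and S.~Vassilvitskii.
Fair clustering through fairlets.
\emph{NeurIPS}, 2017.

\bibitem[Mei12]{Mei12}
M.~Meil\u{a}.
Local equivalences of distances between clusterings: A geometric perspective.
\emph{Machine Learning} 86, 2012.

\bibitem[Vak26]{Vak26}
A.~Vakilian.
Tight approximations for pairwise fair clustering via scalar repair on tree embeddings.
arXiv:2611.40409, 2026.

\end{thebibliography}

\end{document}
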